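\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=2.5cm, bottom=2cm, left=2cm, right=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[The counting theorems of Frobenius and Hall for skew braces]{Analogues of the counting theorems of Frobenius and Hall for skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every prime power $p^{r}$ dividing the order of a finite skew brace, the number of subskew braces of order $p^{r}$ is congruent to $1$ modulo $p$. This follows from a general principle that transfers congruences from the additive group to the skew brace. We also show that if the additive group has the property $D_{\pi}$ then every conjugacy class of Hall $\pi$-subgroups of the multiplicative group contains a subskew brace, and we give a formula for the number that it contains. When the additive group is $\pi$-separable this number divides the size of the class. As an application we determine which integers occur as the number of Sylow $p$-subskew braces of a finite skew brace.
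\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a set carrying two group structures, an \textit{additive group} $(G,\cdot)$ and a \textit{multiplicative group} $(G,\circ)$, and write $x^{-1}$ and $\bar{x}$ for the respective inverses of $x \in G$. We call $(G,\cdot,\circ)$ a \textit{skew brace} if
\begin{equation} \label{eqn_brace}
x \circ (y \cdot z) = (x \circ y) \cdot x^{-1} \cdot (x \circ z) \mbox{ for all } x,y,z \in G.
\end{equation}
The two groups then have the same identity element $1$. A \textit{subskew brace} is a subset that is a subgroup of both groups. We usually write $xy$ for $x \cdot y$, and all groups and skew braces in this paper are finite.

This definition is due to Guarnieri and Vendramin \cite{GV17}; the case of an abelian additive group (a \textit{brace}) goes back to Rump's work on the Yang--Baxter equation \cite{Ru07}. A Sylow theory for these objects has emerged only recently. Following partial results in \cite{CCMFT25} and \cite{DPC26}, Truman \cite{Tr26} proved that a skew brace $G$ has a subskew brace of every prime power order dividing $|G|$, and that it has a Hall $\pi$-subskew brace for every set of primes $\pi$ if both of its groups are soluble. Ballester-Bolinches, P\'erez-Altarriba, and P\'erez-Calabuig \cite{BPP26} replaced solubility by the assumption that $(G,\circ)$ and the semidirect product $(G,\cdot) \rtimes (G,\circ)$ both have the property $D_{\pi}$.

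The strongest further results that we know of are those of Ferrara and Trombetti \cite{FT26}. They prove that the number of Sylow $p$-subskew braces is congruent to $1$ modulo $p$, and that a left ideal of $p$-power order lies in at least one of them; the latter result has a Hall version when both groups are soluble. They also show by example that an arbitrary $p$-subskew brace need not lie in a Sylow $p$-subskew brace (although it does in the left nilpotent case \cite{EGGK26}), and that the number of Sylow $p$-subskew braces need not divide $|G|$.

For groups, Frobenius \cite{Fr95} extended Sylow's congruence to subgroups of every prime power order. We prove the corresponding statement for all skew braces, in a relative form: if $p^{r}$ divides $|G|$ and $J$ is a left ideal of order dividing $p^{r}$, then the number of subskew braces of order $p^{r}$ containing $J$ is congruent to $1$ modulo $p$ (Theorem \ref{thm_Frobenius}). This contains the Sylow and Cauchy theorems of \cite{Tr26} and \cite{FT26}, and is itself an instance of a general transfer principle (Theorem \ref{thm_transfer}).

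We then turn to Hall subskew braces. Assuming only that $(G,\cdot)$ has the property $D_{\pi}$, we show that every Hall $\pi$-subgroup of $(G,\circ)$ has a conjugate that is a subskew brace, and we count these conjugates exactly (Theorem \ref{thm_Hall}). From the count we recover the divisibility part of Sylow's third theorem whenever $(G,\cdot)$ is $p$-soluble (Theorem \ref{thm_divides}). In Section \ref{sec_numbers} we find all possible numbers of Sylow $p$-subskew braces.

\section{Translates and $\gamma$-functions, and main results} \label{sec_main}

For an element $x$ of a skew brace $G=(G,\cdot,\circ)$, define $\gamma_{x} : G \rightarrow G$ by
\begin{equation} \label{eqn_gamma}
x \circ y = x\gamma_{x}(y) \mbox{ for all } y \in G.
\end{equation}
Relation \eqref{eqn_brace} says that $\gamma_{x} \in \Aut(G,\cdot)$, and the \textit{$\gamma$-function} $\gamma : (G,\circ) \rightarrow \Aut(G,\cdot)$ is a homomorphism \cite{GV17}. By \eqref{eqn_gamma}, a subgroup $A$ of $(G,\cdot)$ is a subskew brace precisely when $\gamma_{x}(A)=A$ for all $x \in A$. If this holds for all $x \in G$ then $A$ is a \textit{left ideal}. We call a set $\mathcal{F}$ of subgroups of $(G,\cdot)$ \textit{$\gamma$-stable} if $\gamma_{x}(A) \in \mathcal{F}$ for all $x \in G$ and $A \in \mathcal{F}$.

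We shall use the following form of the counting argument in Wielandt's proof of Sylow's theorem \cite{Wi59}.

\begin{lemma} \label{lem_Wielandt}
Let $K$ be a group and let $p$ be a prime. Let $\Omega$ be a set of subsets of $K$, each of which contains $1$ and has $p$-power size, and suppose that $u^{-1}U \in \Omega$ whenever $u \in U \in \Omega$. Then the number of subgroups of $K$ that belong to $\Omega$ is congruent to $|\Omega|$ modulo $p$.
\end{lemma}
\begin{proof}
Call two members of $\Omega$ equivalent if one is a left translate of the other. The left translates of $U \in \Omega$ that contain $1$ are the sets $u^{-1}U$ with $u \in U$, so these sets form the equivalence class of $U$.

Let $T$ be the subgroup $\{ t \in K \mid tU=U \}$. Then $U$ is a union of right cosets of $T$, and $u^{-1}U = v^{-1}U$ if and only if $Tu=Tv$. Hence the class of $U$ has size $|U|/|T|$, which is a power of $p$. Since $1 \in U$ we have $T \subseteq U$, so the class has size $1$ if and only if $U=T$, and this happens if and only if $U$ is a subgroup. Summing the sizes of the classes gives the result.
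\end{proof}

The key observation is that the lemma can be applied in the \textit{multiplicative} group of a skew brace to a set of subgroups of the \textit{additive} group.

\begin{theorem} \label{thm_transfer}
Let $G$ be a skew brace, let $p$ be a prime, and let $\mathcal{F}$ be a $\gamma$-stable set of $p$-subgroups of $(G,\cdot)$. Then the number of subskew braces that belong to $\mathcal{F}$ is congruent to $|\mathcal{F}|$ modulo $p$.
\end{theorem}
\begin{proof}
Let $a \in A \in \mathcal{F}$. Since $A=aA$, equation \eqref{eqn_gamma} gives
\[ \bar{a} \circ A = \bar{a}\,\gamma_{\bar{a}}(aA) = \bar{a}\,\gamma_{\bar{a}}(a)\,\gamma_{\bar{a}}(A) = (\bar{a} \circ a)\,\gamma_{\bar{a}}(A) = \gamma_{\bar{a}}(A) \in \mathcal{F}. \]
Thus Lemma \ref{lem_Wielandt} applies with $K=(G,\circ)$ and $\Omega = \mathcal{F}$. A member of $\mathcal{F}$ is a subgroup of $(G,\circ)$ if and only if it is a subskew brace.
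\end{proof}

We can now prove the analogue of Frobenius's theorem.

\begin{theorem} \label{thm_Frobenius}
Let $G$ be a skew brace, let $p^{r}$ be a prime power dividing $|G|$, and let $J$ be a left ideal of order $p^{j}$ with $0 \leq j \leq r$. Then the number of subskew braces of order $p^{r}$ that contain $J$ is congruent to $1$ modulo $p$. In particular, the number of subskew braces of order $p^{r}$ is congruent to $1$ modulo $p$.
\end{theorem}
\begin{proof}
Let $\mathcal{F}$ be the set of subgroups of $(G,\cdot)$ of order $p^{r}$ that contain $J$. It is $\gamma$-stable because $J$ is a left ideal, so by Theorem \ref{thm_transfer} it suffices to show that $|\mathcal{F}| \equiv 1 \pmod{p}$. This is a classical fact about groups, whose proof we include.

Let $\Omega$ consist of the subsets of $G$ that contain $1$ and are unions of $p^{r-j}$ left cosets of $J$ in $(G,\cdot)$. Lemma \ref{lem_Wielandt} applies to $\Omega$ with $K=(G,\cdot)$, and the subgroups that belong to $\Omega$ are the members of $\mathcal{F}$. Therefore
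\[ |\mathcal{F}| \equiv |\Omega| = \binom{|G|/p^{j}-1}{p^{r-j}-1} \pmod{p}. \]
Since $p^{r-j}$ divides $|G|/p^{j}$, the last $r-j$ digits of $|G|/p^{j}-1$ in base $p$ are all equal to $p-1$. By Lucas's theorem the binomial coefficient is congruent to $1$ modulo $p$.
\end{proof}

Taking $J=\{1\}$ we recover the existence results \cite[Theorem 2.1, Corollaries 2.2 and 2.3]{Tr26}, without appealing to left nilpotency. Taking $p^{r}$ as large as possible we recover \cite[Theorems 2.5 and 2.8]{FT26}. Other choices of $\mathcal{F}$ allow us to prescribe the additive structure of a subskew brace as well as its order.

\begin{corollary} \label{cor_type}
Let $G$ be a skew brace and let $p$ be a prime.
\begin{enumerate}
\item[(i)] For every $p$-group $A$, the number of subskew braces whose additive group is isomorphic to $A$ is congruent modulo $p$ to the number of subgroups of $(G,\cdot)$ isomorphic to $A$.
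\item[(ii)] Suppose that $p$ is odd and that $(G,\cdot)$ has an abelian subgroup of order $p^{r}$, where $r \leq 5$. Then the number of subskew braces of order $p^{r}$ that are braces is congruent to $1$ modulo $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
The subgroups of $(G,\cdot)$ isomorphic to $A$ form a $\gamma$-stable set, which proves (i).

For (ii) we use a theorem of Konvisser and Jonah \cite{KJ75}: if $p$ is odd and $r \leq 5$, then the number of abelian subgroups of order $p^{r}$ in a $p$-group is either zero or congruent to $1$ modulo $p$. Let $\mathcal{F}$ be the set of abelian subgroups of $(G,\cdot)$ of order $p^{r}$, and count the pairs $(A,P)$ in which $A \in \mathcal{F}$ and $P$ is a Sylow $p$-subgroup of $(G,\cdot)$ containing $A$. For each $A$ the number of choices of $P$ is $1$ modulo $p$, so the number of pairs is congruent to $|\mathcal{F}|$. For each $P$ the number of choices of $A$ is nonzero, hence $1$ modulo $p$, so by Sylow's theorem the number of pairs is also congruent to $1$. Now apply Theorem \ref{thm_transfer}.
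\end{proof}

In Theorem \ref{thm_Frobenius} we cannot allow $J$ to be an arbitrary subskew brace \cite[Example 2.4]{FT26}. Nor can the modulus in Theorem \ref{thm_transfer} be increased.

\begin{example}
Give the additive group $\F_{p}^{2}$ the multiplication $(a,b) \circ (c,d) = (a+c,\,b+d+ac)$. We obtain a brace with $\gamma_{(a,b)}(c,d) = (c,\,d+ac)$. The line spanned by $(a,b)$ is a subskew brace if and only if it contains $(0,a^{2})$, which happens if and only if $a=0$. So exactly one of the $p+1$ additive subgroups of order $p$ is a subskew brace.
\end{example}

For the rest of this section $\pi$ denotes a set of primes. A \textit{Hall $\pi$-subskew brace} of $G$ is a subskew brace whose order is the $\pi$-part of $|G|$. A group has the \textit{property $D_{\pi}$} if it has a Hall $\pi$-subgroup $S$ and each of its $\pi$-subgroups lies in a conjugate of $S$. It is \textit{$\pi$-separable} (or \textit{$p$-soluble}, if $\pi=\{p\}$) if each of its chief factors is a $\pi$-group or a $\pi'$-group. Soluble groups are $\pi$-separable, and $\pi$-separable groups have the property $D_{\pi}$; see \cite[Section 6.3]{Go80}, where the odd order theorem makes the solubility assumptions unnecessary.

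Revin and Vdovin \cite{RV06} proved that a group $E$ with a normal subgroup $N$ has the property $D_{\pi}$ if and only if both $N$ and $E/N$ do. Their theorem relies on the classification of finite simple groups. We use it only in the first sentence of the next proof, and it is not needed there if $(G,\cdot)$ is $\pi$-separable or if $\pi$ consists of a single prime.

For a subgroup $A$ of a group $E$, let $\nu_{E}(A)$ denote the number of Hall $\pi$-subgroups of $E$ that contain $A$; thus $\nu_{E}(1)$ is their total number. Given a skew brace $G$ and a subgroup $Q$ of $(G,\circ)$, we form the group
\[ E = (G,\cdot) \rtimes (Q,\circ), \qquad (a,x)(b,y) = (a\gamma_{x}(b),\, x \circ y), \]
and its subgroups
\[ C = \{ (1,x) \mid x \in Q \}, \qquad D = \{ (x,x) \mid x \in Q \}. \]
We identify $g \in G$ with $(g,1) \in E$.

The strategy of conjugating a multiplicative Hall subgroup into a subskew brace comes from \cite{Tr26}, and its interpretation in terms of factorised subgroups from \cite{BPP26}. The group $E$ appears in \cite{FT26}. We refine these arguments to an exact count.

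\begin{theorem} \label{thm_Hall}
Let $G$ be a skew brace such that $(G,\cdot)$ has the property $D_{\pi}$. Let $Q$ be a Hall $\pi$-subgroup of $(G,\circ)$, let $c(Q)$ be the number of its conjugates in $(G,\circ)$, and let $h(Q)$ be the number of these that are subskew braces. Then, with the notation above,
\begin{equation} \label{eqn_count}
h(Q) = c(Q)\,\frac{\nu_{E}(C)\,\nu_{E}(D)}{\nu_{E}(1)} > 0.
\end{equation}
Moreover, every left ideal whose order is a $\pi$-number lies in one of these $h(Q)$ subskew braces.
\end{theorem}
\begin{proof}
Since $E$ is an extension of $(G,\cdot)$ by a $\pi$-group, it has the property $D_{\pi}$. In particular $\nu_{E}(C)$ and $\nu_{E}(D)$ are positive. The Hall $\pi$-subgroups of $E$ have order $|Q|^{2}$.

Let $E$ act on $G$ by $(a,x)[y] = a\gamma_{x}(y)$. The stabiliser of $g \in G$ is $C_{g} = gCg^{-1}$. We have $(x,x)[g] = x \circ g$, so $D \cap C_{g}$ is trivial and the set $DC_{g}$ has size $|Q|^{2}$. Consequently $D$ and $C_{g}$ lie in a common Hall $\pi$-subgroup of $E$ if and only if $DC_{g}$ is a subgroup, and in that case $DC_{g}$ is the only such Hall subgroup.

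Put $H_{g} = \bar{g} \circ Q \circ g$. We claim that $DC_{g}$ is a subgroup if and only if $H_{g}$ is a subskew brace. The set $DC_{g}$ consists of the elements of $E$ that send $g$ into
\[ Q \circ g = g \circ H_{g} = g\gamma_{g}(H_{g}). \]
Hence $g^{-1}(DC_{g})g$ consists of the elements that send $1$ into $\gamma_{g}(H_{g})$, so
\begin{equation} \label{eqn_product}
g^{-1}(DC_{g})g = \{ (a,x) \mid a \in \gamma_{g}(H_{g}), \; x \in Q \}.
\end{equation}
If this set is a subgroup of $E$, then its intersection $\gamma_{g}(H_{g})$ with $(G,\cdot)$ is a subgroup of $(G,\cdot)$. Since $\gamma_{g}$ is an automorphism, the same holds for $H_{g}$, which is therefore a subskew brace. Conversely, if $H_{g}$ is a subskew brace then $\gamma_{g}(H_{g})$ is a subgroup of $(G,\cdot)$, and for $x \in Q$ we have
\[ \gamma_{x}\gamma_{g}(H_{g}) = \gamma_{g}\gamma_{\bar{g} \circ x \circ g}(H_{g}) = \gamma_{g}(H_{g}). \]
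Thus \eqref{eqn_product} is a subgroup of $E$, and the claim is proved.

Now we count the pairs $(g,S)$ in which $g \in G$ and $S$ is a Hall $\pi$-subgroup of $E$ containing $D$ and $C_{g}$. By the above, an element $g$ occurs in one pair if $H_{g}$ is a subskew brace, and in none otherwise. Each conjugate of $Q$ equals $H_{g}$ for exactly $|G|/c(Q)$ elements $g$, so there are $|G|h(Q)/c(Q)$ pairs.

On the other hand, fix one of the $\nu_{E}(D)$ Hall $\pi$-subgroups $S$ containing $D$. Then $E$ is the product of $S$ and $(G,\cdot)$, so $(G,\cdot)$ acts transitively by conjugation on the Hall $\pi$-subgroups of $E$. As $g$ runs through $G$, therefore, $g^{-1}Sg$ equals each of them exactly $|G|/\nu_{E}(1)$ times. Since $C_{g} \subseteq S$ if and only if $C \subseteq g^{-1}Sg$, the subgroup $S$ occurs in $|G|\nu_{E}(C)/\nu_{E}(1)$ pairs. Comparing the two counts gives \eqref{eqn_count}.

Finally, let $J$ be a left ideal whose order is a $\pi$-number, and keep $S$ as above. Then $J \rtimes Q$ is a $\pi$-subgroup of $E$, so it lies in $g^{-1}Sg$ for some $g \in G$. In particular $C_{g} \subseteq S$, so $S=DC_{g}$ and $H_{g}$ is a subskew brace. By \eqref{eqn_product} we have $J \subseteq \gamma_{g}(H_{g})$, and hence $J = \gamma_{g}^{-1}(J) \subseteq H_{g}$.
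\end{proof}

Since a Hall $\pi$-subskew brace is a Hall $\pi$-subgroup of $(G,\circ)$, we obtain the following criterion.

\begin{corollary} \label{cor_Hall}
Let $G$ be a skew brace such that $(G,\cdot)$ has the property $D_{\pi}$. Then $G$ has a Hall $\pi$-subskew brace if and only if $(G,\circ)$ has a Hall $\pi$-subgroup.
\end{corollary}

The first of the next two examples shows that this criterion applies where the Hall theorems of \cite{BPP26, FT26, Tr26} do not. The second shows that the two groups cannot exchange roles in it.

\begin{example}
Di Matteo, Ferrara, and Trombetti \cite{DFT26} construct a skew brace $G$ such that $(G,\cdot)$ is soluble and $(G,\circ)$ has a soluble normal subgroup with quotient $\GL_{3}(\F_{2})$. This quotient has two conjugacy classes of subgroups of index $7$. Their preimages are soluble, and so contain Hall $\{2,3\}$-subgroups of $(G,\circ)$. These Hall subgroups fall into at least two conjugacy classes, so $(G,\circ)$ does not have the property $D_{\{2,3\}}$. Nevertheless, Theorem \ref{thm_Hall} provides a subskew brace in every class. By contrast, $G$ has no Hall $\{2,7\}$-subskew brace, because $\GL_{3}(\F_{2})$ has no subgroup of index $3$.
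\end{example}

For the second example we recall two constructions from \cite{SV18}. If a group $(T,\cdot)$ is the product of subgroups $A$ and $B$ with $A \cap B = \{1\}$, then the rule $(ab) \circ y = ayb$, for $a \in A$ and $b \in B$, makes $T$ a skew brace with $(T,\circ) \cong A \times B$. If a group $R$ acts on a skew brace $T$ by automorphisms, then the direct product $(T,\cdot) \times R$ is the additive group of a skew brace $T \rtimes R$ in which
\begin{equation} \label{eqn_sdp}
(x,\alpha) \circ (y,\beta) = (x \circ \alpha(y),\, \alpha\beta), \qquad \gamma_{(x,\alpha)}(y,\beta) = (\gamma_{x}(\alpha(y)),\, \beta).
\end{equation}

\begin{example}
In $\PGL_{2}(\F_{7})$, a Sylow $2$-subgroup and a Borel subgroup have orders $16$ and $42$ and coprime indices, so they meet in a subgroup $\langle \sigma \rangle$ of order $2$. Their intersections $A$ and $B$ with $T=\PSL_{2}(\F_{7})$ have orders $8$ and $21$; in particular $\sigma \notin T$. The factorisation $T=AB$ makes $T$ a skew brace, and conjugation by $\sigma$ is an automorphism of it because $\sigma$ normalises $A$ and $B$. Let $G = T \rtimes \langle \sigma \rangle$.

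The group $(G,\circ) \cong (A \times B) \rtimes \langle \sigma \rangle$ is soluble. The group $(G,\cdot)$ has Hall $\{2,3\}$-subgroups: they are the subgroups $P \times \langle \sigma \rangle$ with $P$ of index $7$ in $(T,\cdot)$. If one of them were a subskew brace then $\sigma$ would normalise $P$, by \eqref{eqn_sdp}. Then $\PGL_{2}(\F_{7})$ would act faithfully on the seven cosets of $P\langle \sigma \rangle$, which is impossible because it has an element of order $8$. Hence $G$ has no Hall $\{2,3\}$-subskew brace.
\end{example}

To extract a divisibility statement from \eqref{eqn_count} we need a lemma about groups. We write $V^{A}$ for the subgroup of fixed points of a group $A$ acting on a group $V$. Product formulae like the one in part (i) are well known, going back to Hall \cite{Ha28} in the soluble case; see also Turull \cite{Tu04}.

\begin{lemma} \label{lem_separable}
Let $S$ be a Hall $\pi$-subgroup of a $\pi$-separable group $E$. Fix a series of normal subgroups of $E$, from $\{1\}$ to $E$, in which each factor is a $\pi$-group or a $\pi'$-group.
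\begin{enumerate}
\item[(i)] For every subgroup $A$ of $S$ we have $\nu_{E}(A) = \prod_{V} |V^{A}|/|V^{S}|$, where $V$ runs through the $\pi'$-factors of the series and $S$ acts by conjugation.
\item[(ii)] If $S=AB$ for subgroups $A$ and $B$, then $\nu_{E}(A)\nu_{E}(B)$ divides $\nu_{E}(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We use induction on $|E|$, the case $|E|=1$ being clear. Let $V$ be the first nontrivial term of the series. If $V$ is a $\pi$-group then it lies in every Hall $\pi$-subgroup, so $\nu_{E}(A) = \nu_{E/V}(AV/V)$ and we are done.

Suppose that $V$ is a $\pi'$-group, and let $L/V$ be a Hall $\pi$-subgroup of $E/V$ containing $AV/V$. As $L$ has the property $D_{\pi}$, it has a Hall $\pi$-subgroup $S_{1}$ containing $A$, and the Hall $\pi$-subgroups of $E$ with image $L/V$ are the groups $vS_{1}v^{-1}$ with $v \in V$. If $vS_{1}v^{-1}$ contains $A$ then $a^{-1}v^{-1}av \in S_{1} \cap V = \{1\}$ for all $a \in A$, so $v \in V^{A}$; the converse is clear. In the same way, $v$ normalises $S_{1}$ if and only if $v \in V^{S_{1}}$, and $|V^{S_{1}}| = |V^{S}|$ because $S_{1}$ is conjugate to $S$. Summing over the choices of $L$ we obtain
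\[ \nu_{E}(A) = \nu_{E/V}(AV/V)\,|V^{A}|/|V^{S}|, \]
which completes the induction.

(ii) By (i) we have
\[ \frac{\nu_{E}(1)}{\nu_{E}(A)\nu_{E}(B)} = \prod_{V} \frac{|V|\,|V^{S}|}{|V^{A}|\,|V^{B}|}, \]
so it suffices to show that each factor on the right is an integer. Fix $V$ and a prime $q$. Since $|S|$ and $|V|$ are coprime, $V$ has an $S$-invariant Sylow $q$-subgroup $W$, and $W^{X}$ is a Sylow $q$-subgroup of $V^{X}$ for every subgroup $X$ of $S$ \cite[Section 3E]{Is08}. (One of $S$ and $V$ is soluble, by the odd order theorem.) Moreover $W^{S} = W^{A} \cap W^{B}$. The $q$-part of the factor corresponding to $V$ is therefore
\[ \frac{|W|\,|W^{A} \cap W^{B}|}{|W^{A}|\,|W^{B}|} = \frac{|W|}{|W^{A}W^{B}|}, \]
and this is at least $1$ because $W^{A}W^{B}$ is a subset of $W$. As $q$ was arbitrary, the factor is an integer.
\end{proof}

\begin{theorem} \label{thm_divides}
Let $G$ be a skew brace such that $(G,\cdot)$ is $\pi$-separable. Then $h(Q)$ divides $c(Q)$ for every Hall $\pi$-subgroup $Q$ of $(G,\circ)$.

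In particular, if $(G,\cdot)$ is $p$-soluble and $|G|=p^{e}m$ with $p \nmid m$, then the number of Sylow $p$-subskew braces of $G$ divides the number of Sylow $p$-subgroups of $(G,\circ)$, and hence divides $m$.
\end{theorem}
\begin{proof}
The group $E = (G,\cdot) \rtimes (Q,\circ)$ is $\pi$-separable. By the proof of Theorem \ref{thm_Hall} it has a Hall $\pi$-subgroup of the form $DC_{g}$, and $\nu_{E}(C_{g}) = \nu_{E}(C)$ because $C_{g}$ is conjugate to $C$. Hence \eqref{eqn_count} and Lemma \ref{lem_separable}(ii) show that
\[ \frac{c(Q)}{h(Q)} = \frac{\nu_{E}(1)}{\nu_{E}(D)\,\nu_{E}(C_{g})} \]
is an integer. The last statement follows because the Sylow $p$-subgroups of $(G,\circ)$ form a single conjugacy class, whose size divides $m$.
\end{proof}

\section{An application: the Sylow numbers of skew braces} \label{sec_numbers}

Write $n_{\pi}(G)$ for the number of Hall $\pi$-subskew braces of a skew brace $G$, and $n_{\pi}(G,\cdot)$ and $n_{\pi}(G,\circ)$ for the numbers of Hall $\pi$-subgroups of its two groups. When $\pi = \{p\}$ we write $n_{p}$ instead. In this section we determine the possible values of $n_{p}(G)$, first when both groups are soluble and then in general.

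We begin by reducing the soluble case to one prime outside $\pi$ at a time.

\begin{proposition} \label{prop_local}
Let $G$ be a skew brace whose additive and multiplicative groups are soluble. If $q \notin \pi$ is a prime and $B$ is a Hall $(\pi \cup \{q\})$-subskew brace of $G$, then $n_{\pi}(B)$ is the $q$-part of $n_{\pi}(G)$. Furthermore, $n_{\pi}(G)$ divides both $n_{\pi}(G,\cdot)$ and $n_{\pi}(G,\circ)$.
\end{proposition}
\begin{proof}
First let $X$ be any soluble group, let $K$ be a Hall $(\pi \cup \{q\})$-subgroup of $X$, and let $A$ be a $\pi$-subgroup of $K$. We claim that $\nu_{K}(A)$ is the $q$-part of $\nu_{X}(A)$. Choose a Hall $\pi$-subgroup $S$ of $K$ containing $A$; it is also a Hall $\pi$-subgroup of $X$. Intersecting a chief series of $X$ with $K$ gives a series of normal subgroups of $K$. Since $K$ meets each normal subgroup of $X$ in a Hall $(\pi \cup \{q\})$-subgroup, the nontrivial factors of the new series are identified $S$-equivariantly with those factors of the chief series that are $\pi$-groups or $q$-groups. Each chief factor of $X$ has prime power order, so the claim follows from Lemma \ref{lem_separable}(i).

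Now let $Q$ be a Hall $\pi$-subgroup of $(B,\circ)$, and hence of $(G,\circ)$, and form $E$, $C$, and $D$ as in Section \ref{sec_main}. Then $K = (B,\cdot) \rtimes (Q,\circ)$ is a Hall $(\pi \cup \{q\})$-subgroup of the soluble group $E$, and it contains $C$ and $D$. The Hall $\pi$-subgroups of a soluble group are conjugate, so \eqref{eqn_count} gives
\[ n_{\pi}(G) = n_{\pi}(G,\circ)\,\frac{\nu_{E}(C)\,\nu_{E}(D)}{\nu_{E}(1)}, \qquad n_{\pi}(B) = n_{\pi}(B,\circ)\,\frac{\nu_{K}(C)\,\nu_{K}(D)}{\nu_{K}(1)}. \]
By the claim, applied to $E$ and to $(G,\circ)$, each of the four numbers on the right of the second formula is the $q$-part of its counterpart in the first. This proves the first assertion.

By Theorem \ref{thm_divides}, $n_{\pi}(G)$ divides $n_{\pi}(G,\circ)$, and so is a $\pi'$-number. For each prime $q \notin \pi$ a subskew brace $B$ as in the statement exists by Corollary \ref{cor_Hall}, and clearly $n_{\pi}(B) \leq n_{\pi}(B,\cdot)$. The two sides of this inequality are the $q$-parts of $n_{\pi}(G)$ and, by the claim, of $n_{\pi}(G,\cdot)$. Hence $n_{\pi}(G)$ divides $n_{\pi}(G,\cdot)$.
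\end{proof}

It follows that Hall's restriction on the Sylow numbers of soluble groups \cite{Ha28} holds unchanged for these skew braces.

\begin{corollary} \label{cor_soluble_numbers}
Let $p$ be a prime and let $n$ be a positive integer with prime factorisation $q_{1}^{a_{1}} \cdots q_{t}^{a_{t}}$. There is a skew brace $G$ with soluble additive and multiplicative groups and $n_{p}(G)=n$ if and only if $q_{i}^{a_{i}} \equiv 1 \pmod{p}$ for each $i$.
\end{corollary}
\begin{proof}
Suppose that $G$ is such a skew brace. By Theorem \ref{thm_Frobenius} no $q_{i}$ equals $p$. By Proposition \ref{prop_local} we have $q_{i}^{a_{i}} = n_{p}(B_{i})$ for a Hall $\{p,q_{i}\}$-subskew brace $B_{i}$, and $n_{p}(B_{i}) \equiv 1 \pmod{p}$ by Theorem \ref{thm_Frobenius} again.

Conversely, if $q^{a} \equiv 1 \pmod{p}$ then the semidirect product of $\F_{q^{a}}$ with the subgroup of order $p$ in $\F_{q^{a}}^{\times}$ is a soluble group with $q^{a}$ Sylow $p$-subgroups. Take $(G,\cdot)$ to be a direct product of such groups, one for each $i$, and let $\circ$ coincide with $\cdot$.
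\end{proof}

Without solubility, skew braces behave differently from groups. M.~Hall \cite{Ha67} showed that an integer congruent to $1$ modulo $p$ need not be the number of Sylow $p$-subgroups of any group. For skew braces the congruence is the only restriction. Our construction extends \cite[Example 2.9]{FT26}, which is the case $p=k=2$ below.

\begin{proposition} \label{prop_all_numbers}
Let $p$ be a prime and let $n$ be a positive integer. There is a skew brace $G$ with $n_{p}(G)=n$ if and only if $n \equiv 1 \pmod{p}$.
\end{proposition}
\begin{proof}
The condition is necessary by Theorem \ref{thm_Frobenius} (or \cite[Theorem 2.8]{FT26}), and $n=1$ is realised by a skew brace of order $p$. So let $n = 1+kp$ with $k \geq 1$.

Regard $T = \GL_{k+1}(\F_{p})$ as a skew brace whose two operations coincide. Let $u \in T$ be unipotent with Jordan blocks of sizes $k$ and $1$, let the $p$-group $\langle u \rangle$ act on $T$ by conjugation, and put $G = T \rtimes \langle u \rangle$. The Sylow $p$-subgroups of $(G,\cdot)$ are the groups $P \times \langle u \rangle$ with $P$ a Sylow $p$-subgroup of $T$. By \eqref{eqn_sdp}, such a group is a subskew brace if and only if $u$ normalises $P$. The Sylow $p$-subgroups of $T$ correspond bijectively, and $T$-equivariantly, to the complete flags in $\F_{p}^{k+1}$. Hence $n_{p}(G)$ is the number $f(k)$ of complete flags fixed by $u$.

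We recall the standard computation of this number. If $k=1$ then $u$ is the identity, and $f(1)=1+p$. If $k \geq 2$ then the lines fixed by $u$ are the $p+1$ lines in the plane $\ker(u-1)$. One of them lies in the Jordan block of size $k$, and on the quotient by this line $u$ has blocks of sizes $k-1$ and $1$. Each of the other $p$ lines is a complement to that block, so on the quotient $u$ has a single block and fixes exactly one complete flag. Therefore $f(k) = f(k-1)+p$, and by induction $n_{p}(G) = f(k) = 1+kp$.
\end{proof}

\end{document}
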